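\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Multiplicative properties of fractional partitions]{Maximal multiplicative properties of fractional partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Bessenrodt--Ono inequality to the $x$-th power of the partition generating function for every real $x\ge1$, and we find all partitions at which the multiplicative extension is maximal. Both questions are answered asymptotically for $0<x<1$. For $x\ge2$ we prove the stronger log-concavity inequality conjectured by Heim and Neuhauser.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The fractional partition numbers, or D'Arcais polynomials, are defined by
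$$
\sum_{n\ge0}P_n(x)q^n=\prod_{m\ge1}(1-q^m)^{-x}.
$$
Thus $P_n(1)=p(n)$ is the partition function, and $P_n(k)$ counts $k$-colored partitions. Bessenrodt and Ono \cite{BO} proved that $p(a)p(b)\ge p(a+b)$ for $a,b\ge2$ with $a+b>8$, and they deduced which partitions $\mu$ of $n$ maximize $\prod_jp(\mu_j)$.

Chern, Fu and Tang \cite{CFT} found analogues of both results for integers $x\ge2$. For real $x$ and $a+b>4$, the inequality $P_a(x)P_b(x)>P_{a+b}(x)$ was proved for $x\ge2$ by Heim, Neuhauser and Tr\"oger \cite{HNT}, and for $x>1.8$ by Heim and Neuhauser \cite{HN2}. Theorem~\ref{thm:BO} gives the optimal range:
\begin{center}
If $a,b\ge2$ and $a+b>8$, then $P_a(x)P_b(x)\ge P_{a+b}(x)$ for all real $x\ge1$.
\end{center}
The computations in \cite{HNT} suggested that $P_aP_b-P_{a+b}$ has only one positive zero. We prove this for $b=1$ and for all but finitely many other pairs, and we locate the zero asymptotically.

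Heim and Neuhauser \cite{HN1}, extending a conjecture in \cite{CFT}, proposed a stronger inequality for $x\ge2$. We prove their conjecture in Theorem~\ref{thm:HN}:
\begin{center}
If $a>b\ge0$ and $(a,b)\ne(2,0),(6,4)$, then\\
$P_{a-1}(x)P_{b+1}(x)\ge P_a(x)P_b(x)$ for all real $x\ge2$.
\end{center}
This was known for $b\le3$ \cite{HN1}. Bringmann, Kane, Rolen and Tripp \cite{BKRT} proved it for integers $x$, and for $b\ge\max\{2x^{11},100/(x-24)\}+x/24$. We use their result at $x=2$.

For a partition $\mu$, put $P_\mu(x)=\prod_jP_{\mu_j}(x)$. Three constants enter the description of its maximum. Let $\alpha=1.03\ldots$ be the unique solution of $P_6P_5=P_4^2P_3$ in $[1,5/4]$. Let $\beta=1.13\ldots$ and $\gamma=1.24\ldots$ be the positive zeros of
$$
7x^4+128x^3+437x^2-32x-720\qquad\text{and}\qquad 3x^3+21x^2-18x-16,
$$
respectively. We write $k^*$ for as many parts $k$ as are needed to reach the sum $n$.

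\begin{theorem}\label{thm:max}
Let $n\ge8$. In each range below, the maximum of $P_\mu(x)$ over the partitions of $n$ is attained only at the partition shown, where congruences are modulo $4$.
$$
\begin{array}{c|llll}
 & n\equiv0 & n\equiv1 & n\equiv2 & n\equiv3\\ \hline
1\le x<\alpha & (4^*) & (5,4^*) & (6,4^*) & (6,5,4^*)\\
\alpha<x<\beta & (4^*) & (5,4^*) & (6,4^*) & (4^*,3)\\
\beta<x<\gamma & (4^*) & (5,4^*) & (4^*,2) & (4^*,3)\\
\gamma<x<7/5 & (4^*) & (4^*,3,2) & (4^*,2) & (4^*,3)\\
7/5<x<2 & (2^*) & (3,2^*) & (2^*) & (3,2^*)\\
2<x<3 & (2^*) & (2^*,1) & (2^*) & (2^*,1)\\
3<x & (1^*) & (1^*) & (1^*) & (1^*)
\end{array}
$$
At $x=\alpha,\beta,\gamma,2$ the maximizers are those of the two adjacent rows. At $x=7/5$ they arise from $(2^*)$ or $(3,2^*)$ by merging any number of pairs $2,2$ into parts $4$. At $x=3$ they are the partitions with all parts at most $2$.
\end{theorem}

The next result shows that no finite table of this kind covers $0<x<1$.

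\begin{theorem}\label{thm:small}
For $0<x<1$, the set $K(x)$ of integers $k\ge1$ maximizing $P_k(x)^{1/k}$ is finite and nonempty. In a partition of $n$ maximizing $P_\mu(x)$, the sum of the parts outside $K(x)$ is bounded independently of $n$. As $x\to0$, the elements $k\in K(x)$ satisfy
$$
k\sim\frac{6}{\pi^2}\cdot\frac{\log^2(1/x)}{x}.
$$
\end{theorem}

We fix some notation. Let $\sigma(k)$ be the sum of the divisors of $k$, let $c_k=\sigma(k)/k$, and let $f(q)=\sum_{k\ge1}c_kq^k$. Put $P_n=0$ for $n<0$. Differentiating $\sum P_nq^n=e^{xf(q)}$ in $q$ and in $x$ gives the well-known formulas
\begin{equation}\label{rec}
nP_n=x\sum_{k=1}^n\sigma(k)P_{n-k},\qquad P_n'=\sum_{k=1}^nc_kP_{n-k}.
\end{equation}
The idea of using the second formula inductively, starting from a known value of $x$, comes from \cite{HNT,HN1}. For $n\ge1$ the polynomial $P_n/x$ has nonnegative coefficients and constant term $c_n$. Hence
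$$
E_n:=xP_n'/P_n
$$
is at least $1$ and is nondecreasing for $x>0$. We have $1\le c_k\le1+\log k$. By inspection, $c_k\le2,\frac73,\frac52,\frac{14}5$ for $k<12,24,36,120$, respectively. Finally,
\begin{gather*}
P_1=x,\qquad P_2=\tfrac12x(x+3),\qquad P_3=\tfrac16x(x+1)(x+8),\\
P_4=\tfrac1{24}x(x+1)(x+3)(x+14),\qquad
P_5=\tfrac1{120}x(x+3)(x+6)(x^2+21x+8),\\
P_6=\tfrac1{720}x(x+1)(x+10)(x^3+34x^2+181x+144).
\end{gather*}

\section{A log-concavity result for fractional partitions}\label{sec:HN}

We have $P_5^2-P_4P_6=x^2(x+3)R(x)/86400$, where (as in \cite{BKRT})
$$
R(x)=x^7+42x^6+684x^5+4038x^4+13119x^3+12048x^2-100204x-59328.
$$
This polynomial increases on $[2,\infty)$, with $R(2)=-17280$ and $R(2.06)>0$. Let $x_*=2.055\ldots$ be its zero there.

\begin{theorem}\label{thm:HN}
If $x\ge2$ is real and $a>b\ge0$ are integers, then
$$
P_{a-1}(x)P_{b+1}(x)\ge P_a(x)P_b(x),
$$
except when $(a,b)=(2,0)$ and $x<3$, or $(a,b)=(6,4)$ and $x<x_*$.
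\end{theorem}

Our starting point is the following result from \cite[Corollary 1.4]{BKRT}.

\begin{theorem}[Bringmann, Kane, Rolen, Tripp]\label{thm:BKRT}
We have $P_n(2)^2\ge P_{n-1}(2)P_{n+1}(2)$ for all $n\ge6$.
\end{theorem}

Let $x\ge2$ throughout this section. For $n\ge0$ put
$$
s_n=P_{n-1}/P_n,\qquad \tau_n=1-s_n,\qquad \delta_n=s_{n+1}-s_n .
$$
Here $s_0=0$, and $\tau_n>0$ because $(1-q)e^{xf(q)}$ has positive coefficients. The inequality in Theorem~\ref{thm:HN} says that $s_a\ge s_{b+1}$. We shall show that $\delta_n'>0$ at every zero of $\delta_n$, for $n\ge6$.

Since $P_is_i=P_{i-1}$, the formulas \eqref{rec} give
\begin{equation}\label{ident}
\sum_{i=0}^{n-1}\sigma(n-i)P_i(s_n-s_i)=\frac{P_{n-1}}x,\qquad
\sum_{i=0}^{n-1}c_{n-i}P_i(s_n-s_i)=-P_ns_n'.
\end{equation}
Call $s_n$ a \emph{record} at $x$ if $s_n\ge s_i$ for all $i<n$. Comparing the two identities shows that
\begin{equation}\label{record}
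s_n'\le0\le(xs_n)'\qquad\text{whenever $s_n$ is a record.}
\end{equation}

We first deal with small indices. We have
$$
s_1=\frac1x,\quad s_2=\frac2{x+3},\quad s_3=\frac{3(x+3)}{(x+1)(x+8)},\quad
s_4=\frac{4(x+8)}{(x+3)(x+14)}.
$$
Up to positive factors, the differences $s_3-s_1$, $s_3-s_2$ and $s_4-s_3$ are
\begin{equation}\label{diffs}
x^2-4,\qquad x^2+11,\qquad (x-2)(x^2+10x+61),
\end{equation}
and $\delta_4-\frac1{9x}$ is $(x-2)(x^4+19x^3+133x^2-324x+126)$. All four are nonnegative. Next, $\delta_1<0$ exactly for $x<3$, and $\delta_5<0$ exactly for $x<x_*$. As $P_6(2)=65$,
\begin{equation}\label{neg}
P_1\delta_1=\frac{x-3}{x+3}\ge-\frac15,\qquad
P_5\delta_5=\frac{P_5^2-P_4P_6}{P_6}\ge-\frac{2.06^2\cdot5.06}{5\cdot65}>-\frac1{15}.
\end{equation}
Using $P_5\ge18x$, we obtain
\begin{equation}\label{order}
\max(s_1,s_2)\le s_3\le s_4,\qquad \min(s_5,s_6)\ge s_4+\frac{29}{270x}.
\end{equation}
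In particular $s_5$ is a record, so $s_5\le s_5(2)=5/9$ by \eqref{record}. Also $s_6\le s_5$ on $[2,x_*]$, and $s_6$ is a record beyond $x_*$. Finally $s_7(2)=13/22$, and as long as $s_7\ge5/9$ it is a record, so that $xs_7\ge13/11$. Since $13/(11x_*)>5/9$, we conclude that
\begin{equation}\label{five}
\max(s_5,s_6)\le\tfrac59\quad(x\ge2),\qquad s_7>\tfrac59\quad(2\le x\le x_*).
\end{equation}

The key estimate compares the two moments
$$
Z_m=\sum_{i=0}^mP_i(s_m-s_i),\qquad Y_m=\sum_{i=0}^mP_i(s_m-s_i)^2 .
$$
Put
$$
N=P_1\max(-\delta_1,0)+P_5\max(-\delta_5,0),\qquad A=\frac{24}{5\max(x,3)}.
$$

\begin{lemma}\label{lem:moment}
Let $x\ge2$ and $n\ge6$. If $\delta_m\ge0$ for $6\le m<n$, then $Y_n+N\le A\tau_n^2Z_n$.
\end{lemma}

\begin{proof}
By \eqref{order} and \eqref{five}, every $s_j$ with $j\le n$ is a record, except for $s_2$ when $x<3$ and $s_6$ when $x<x_*$. In these two cases $Z_2=(x-1)/(x+3)$ and $Z_6\ge s_6-\frac1{15}>0$. So $Z_j\ge0$ for all $j\le n$. Put $\Sigma_j=P_0+\dots+P_j$ and $\Lambda_j=\Sigma_j/P_j$. For every real $s$,
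\begin{equation}\label{partial}
\sum_{i=0}^jP_i(s-s_i)=P_j-(1-s)\Sigma_j .
\end{equation}
It follows that $\Lambda_j-\Lambda_{j-1}=1-\tau_j\Lambda_{j-1}=Z_j/P_{j-1}\ge0$ for $1\le j\le n$.

Let $I_m=A\tau_m^2Z_m-Y_m$. We claim that for $m<n$,
\begin{equation}\label{step}
I_{m+1}\ge I_m\qquad\text{if $s_{m+1}$ is a record and $x(\Lambda_m+1)\ge6$.}
\end{equation}
Write $\Lambda=\Lambda_m$, $u=Z_m/P_m$, $v=Z_{m+1}/P_m$ and $h=u+v$. By \eqref{partial},
$$
\tau_m=\frac{1-u}\Lambda,\qquad \tau_{m+1}=\frac{1-v}\Lambda,\qquad
\delta_m=\frac{v-u}\Lambda\ge0 .
$$
Summing \eqref{partial} over $j\le m$ with $s=s_{m+1}$, and using $\Lambda_j\le\Lambda$, gives
$$
\sum_{i=0}^m(m+1-i)P_i(s_{m+1}-s_i)=\sum_{j=0}^mP_j(1-\tau_{m+1}\Lambda_j)\ge v\Sigma_m .
$$
Now $\sigma(k)\ge k+1$ for $k\ge2$, so the first identity in \eqref{ident} at the index $m+1$ yields
$$
\frac1x\ge v\Lambda+v-\delta_m\ge v\Lambda+u\ge\frac{(\Lambda+1)h}2 .
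$$
Hence $0\le h\le\frac13$ and $h\Lambda\le\frac2x-h\le\frac2x(1-h)$. Since $A\ge\frac{16}{5x}$ and
$$
\tfrac85\left(1-2h+\tfrac34h^2\right)-(1-h)=\tfrac15(1-3h)(3-2h)\ge0,
$$
we get $h\Lambda\le A(1-2h+\frac34h^2)$. On the other hand $Y_{m+1}-Y_m=\delta_m(Z_m+Z_{m+1})$, so
$$
I_{m+1}-I_m=\frac{P_m(v-u)}{\Lambda^2}\Bigl(A(1-2h+u^2+uv+v^2)-h\Lambda\Bigr).
$$
As $u^2+uv+v^2\ge\frac34h^2$, this proves \eqref{step}.

If $x\ge3$, then \eqref{step} applies for all $0\le m<n$, and $I_0=N=0$. So let $2\le x<3$. By \eqref{order} we have $s_3,s_4\ge1/x$ and $s_5,s_6\ge1.1/x$, whence
$$
x(\Lambda_6+1)\ge2x+1.1+1.21\,(x^{-1}+x^{-2}+x^{-3})>6 .
$$
Thus \eqref{step} applies for $6\le m<n$, and it remains to show that $I_6\ge N$. By \eqref{five} we have $A\tau_6^2-s_6>-\frac14$. Since $Z_6\ge0$, this gives
$$
I_6\ge\sum_{i=0}^5P_i(s_6-s_i)\left(s_i-\tfrac14\right).
$$
Here $s_i\ge\frac13$ for $1\le i\le5$. By \eqref{five} and \eqref{neg}, the terms $i=0$ and $i=5$ are at least $-\frac5{36}$ and $-\frac{11}{540}$. For the other terms we use $s_6-s_i\ge\frac{29}{270x}$ and
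$$
\sum_{i=1}^4P_i\left(s_i-\tfrac14\right)=1+\frac x{96}(234+85x-6x^2-x^3)
\ge\frac x3+\frac{372x}{96}>\frac{21x}5 .
$$
Therefore $I_6\ge\frac{29}{270}\cdot\frac{21}5-\frac5{36}-\frac{11}{540}>0.29$, while $N\le\frac4{15}$ by \eqref{neg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HN}]
In view of \eqref{order} and \eqref{five}, it is enough to prove that $\delta_n\ge0$ on $[2,\infty)$ for all $n\ge6$. We use induction on $n$. Theorem~\ref{thm:BKRT} gives $\delta_n(2)\ge0$, so it suffices to show that $\delta_n'(x)>0$ whenever $x\ge2$ and $\delta_n(x)=0$.

At such a point write $s=s_n=s_{n+1}$ and $\tau=1-s$. Then $s_n$ is a record; for $n=6$ this is because \eqref{five} forces $x>x_*$. In particular $Z_n>0$. Put $e_i=sP_i-P_{i-1}$, so that $e_{-1}=e_n=0$. The second identity in \eqref{ident}, at $n$ and at $n+1$, gives
$$
P_n\delta_n'=\sum_{i=-1}^{n-1}c_{n-i}(e_i-se_{i+1}).
$$
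The numbers $e_i-se_{i+1}$ have sum $\tau Z_n$. Completing the square gives
$$
e_i-se_{i+1}=P_i\delta_i-P_{i+1}(s-s_{i+1})^2,
$$
where the first term is absent for $i=-1$. So the negative ones among them sum to at least $-(Y_n+N)$. With $M=\max_{k\le n+1}(c_k-1)$, Lemma~\ref{lem:moment} now yields
$$
P_n\delta_n'\ge\tau Z_n-M(Y_n+N)\ge\tau Z_n(1-AM\tau).
$$

It remains to show that $AM\tau<1$. As $P_{n+1-k}\le s^kP_{n+1}$, we get from \eqref{rec} that
$$
\frac{n+1}x\le\sum_{k\ge1}\sigma(k)s^k=\sum_{d\ge1}\frac{s^d}{(1-s^d)^2}
\le\frac{\pi^2}6\cdot\frac s{\tau^2},
$$
where we used $1+s+\dots+s^{d-1}\ge ds^{(d-1)/2}$. Thus $y=3\tau/\max(x,3)\le\tau$ satisfies $n+1\le\frac{\pi^2}2(y^{-2}-y^{-1})$. If $AM\tau=\frac85My$ were at least $1$, we would have
$$
n+1\le\varphi(M):=\frac{\pi^2}2\cdot\frac{8M}5\left(\frac{8M}5-1\right).
$$
The following table rules this out for $n+1<210$. Its last column uses that $c_k<\prod_{p\mid k}\frac p{p-1}\le\omega+1$ if $k>1$ has $\omega$ distinct prime factors.
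$$
\begin{array}{c|ccccc}
n+1 & [7,11] & [12,23] & [24,35] & [36,119] & [120,209]\\ \hline
M\le & 1 & 4/3 & 3/2 & 9/5 & 3\\
\varphi(M)< & 5 & 11.94 & 17 & 27 & 91
\end{array}
$$
For $n+1\ge210$, let $\omega\ge4$ be maximal such that the product of the first $\omega$ primes is at most $n+1$. Then $M<\omega$, and $\varphi(M)<13\omega^2$ is less than that product. This contradiction completes the proof.
\end{proof}

\section{The multiplicative inequality}\label{sec:BO}

Here we study the sign of $B_{a,b}:=P_aP_b-P_{a+b}$ for $x>0$.

\begin{theorem}\label{thm:BO}
Let $a\ge b\ge1$ be integers.
\begin{enumerate}
\item If $b\ge2$, then $B_{a,b}'>0$ on $[1,\infty)$. If also $a+b>8$, then
$$P_a(x)P_b(x)\ge P_{a+b}(x)\qquad\text{for all }x\ge1,$$
with equality only for $(a,b,x)=(7,2,1)$.
\item Each $B_{a,1}$ has exactly one positive zero, and it lies in $(1,3]$.
\item For all but finitely many pairs $(a,b)$, the polynomial $B_{a,b}$ has exactly one positive zero $x_{a,b}$. If $b$ is fixed and $a\to\infty$, then $x_{a,b}$ tends to the positive solution of $P_b(x)=1$. If $b\to\infty$, then uniformly in $a\ge b$,
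$$
x_{a,b}\sim\frac3{2\pi^2}\left(\frac{\log b}{\sqrt a+\sqrt b-\sqrt{a+b}}\right)^2 .
$$
\end{enumerate}
\end{theorem}

\begin{remark}
The range in (1) cannot be enlarged, since $B_{7,2}(1)=0<B_{7,2}'(1)$. Every $B_{a,b}$ is negative for small $x>0$, as $B_{a,b}(0)=0$ and $B_{a,b}'(0)=-c_{a+b}$. It is positive for $x>3$, where $s_1<s_2\le s_3\le\cdots$. So a unique positive zero is the exact threshold for the inequality.
\end{remark}

We need the case $x=1$ in the following form \cite[Theorem 2.1 and the remark after it]{BO}.

\begin{theorem}[Bessenrodt, Ono]\label{thm:orig}
Let $a\ge b\ge2$. Then $B_{a,b}(1)$ equals $-2$ for $(a,b)=(3,3)$, equals $-1$ for $(2,2)$, $(3,2)$, $(4,2)$, $(5,2)$, $(5,3)$, vanishes for $(4,3)$, $(6,2)$, $(7,2)$, and is positive otherwise.
\end{theorem}

We also record the smallest cases:
\begin{equation}\label{smallB}
\begin{aligned}
2B_{1,1}&=x(x-3),\qquad 3B_{2,1}=x(x^2-4),\\
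8B_{3,1}&=x(x+1)(x+7)(x-2),\\
24B_{2,2}&=x(x+2)(x+3)(5x-7),\\
40B_{3,2}&=x(x+3)(3x^3+21x^2-18x-16),\\
360B_{4,2}&=x(x+1)(7x^4+128x^3+437x^2-32x-720),\\
720B_{3,3}&=x(x+1)(19x^4+296x^3+1079x^2-674x-1440).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:BO}\,(1)]
Let $x\ge1$ and $W_m=(x+1)P_{m-1}-P_m$. Then $W_0=-1$ and $W_1=1$. For $m\ge2$ we have $W_m(1)=2p(m-1)-p(m)\ge0$, and by induction
$$
W_m'=P_{m-1}+\sum_{k=1}^mc_kW_{m-k}\ge p(m-1)+1-c_m\ge0 .
$$
So $W_m\ge0$ for all $m\ge1$, which means that $B_{1,b}\ge-P_b$.

We now use induction on $a+b$. Each of $B_{2,2}'$, $B_{3,2}'$, $B_{3,3}'$ has one sign change in its coefficients, has positive leading coefficient, and is positive at $x=1$. So we may assume $a\ge4$. By \eqref{rec},
$$
B_{a,b}'=\sum_{m=1}^{a-1}c_{a-m}B_{m,b}+\sum_{j=0}^{b-1}(c_{b-j}P_a-c_{a+b-j})P_j .
$$
Let $c=\max_{k\le2a}c_k$, so that $c<p(a)$. Since $P_a\ge xp(a)$ and $xP_b'\ge P_b$, the second sum is at least $(P_a-c)P_b'\ge(p(a)-c)P_b$. The induction hypothesis therefore gives
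$$
B_{a,b}'\ge\bigl(p(a)-c-c_{a-1}\bigr)P_b+\sum_{m=2}^{a-1}c_{a-m}B_{m,b}(1).
$$
For $a=4$ and $b=2,3,4$ this is at least $\frac{10}3-\frac52$, $5-\frac72$, $\frac{25}3-\frac32$, respectively. In general, Theorem~\ref{thm:orig} shows that the negative values $B_{m,b}(1)$ with $m\ge2$ sum to at least $-4$. So for $a=5$ the bound is at least $\frac{13}2-6$. For $a\ge6$ it is at least $2(p(a)-4c)$, which is positive because $c=\frac73$ for $6\le a\le11$ and $c\le1+\log2a$ always. The second assertion now follows from Theorem~\ref{thm:orig}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BO}\,(2)]
By \eqref{smallB} we may assume that $n:=a+1\ge5$. For $0<x\le1$ the series $(1-xq)(1-q)^{-x}$ has nonnegative coefficients. Multiplying by $\prod_{m\ge2}(1-q^m)^{-x}$ shows that $B_{a,1}<0$ there. For $x\ge2$ we have $s_n>s_1$ by Section~\ref{sec:HN}, so $B_{a,1}>0$. It therefore suffices to prove that $B_{a,1}'>0$ at every zero $x=1+t$ with $0<t<1$.

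Let $U_m=P_m-P_{m-1}$ and $V_m=U_m-U_{m-1}$, so that $U_0=V_0=1$, $U_1=t$ and $V_1=t-1$. We first show that $V_m(x)\ge V_m(1)\ge0$ for $m\ge2$ and $x\ge1$. The number $U_m(1)$ counts the partitions of $m$ without a part $1$. Enlarging the largest part shows that $V_m(1)\ge0$, and counting partitions into equal parts shows that $U_{m-1}(1)\ge c_{m-1}-1$. By induction,
$$
V_m'=\sum_{k=1}^mc_kV_{m-k}\ge c_m-c_{m-1}+U_{m-1}(1)\ge0,
$$
as required. Thus $0<U_1\le U_2\le\cdots$, and also $U_0\le U_2$.

Next put $C_K=c_1+\dots+c_K$, with $C_0=0$, and $\ell_K=\frac23K-\frac56$. For $K\ge2$,
\begin{equation}\label{CK}
C_K-K\le\ell_K,\qquad C_K\ge\tfrac43K-\tfrac16,\qquad \sum_{j<K}C_j\ge K\ell_K .
\end{equation}
The first bound is checked directly for $K\le4$; for $K\ge5$ it follows from $C_K\le K\sum_{d\le K}d^{-2}\le\frac53K-\frac K{K+1}$. The second is checked for $K\le7$, and it persists because six consecutive $c_k$ sum to at least $6+\frac32+\frac23>8$. The third follows from the second by induction.

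At a zero of $B_{a,1}=tP_{n-1}-U_n$ we have $U_n=t\sum_{k=1}^nU_{n-k}$. Let $\lambda=\max(0,\frac2{3t}-\frac56)$. Then \eqref{rec} gives
$$
B_{a,1}'\ge B_{a,1}'-\lambda(U_n-U_{n-1})=\sum_{k=1}^ng_kU_{n-k},
$$
where $g_1=\lambda(1-t)\ge0$ and $g_k=1+tC_{k-1}-c_k-\lambda t$ for $k\ge2$. For $K\ge2$, \eqref{CK} gives
$$
g_1+\dots+g_K=t\sum_{j<K}C_j-(C_K-K)-\lambda(tK-1)\ge(tK-1)(\ell_K-\lambda)\ge0 .
$$
Indeed, the last product equals $\frac2{3t}(tK-1)^2$ if $\lambda>0$, while $t\ge\frac45$ if $\lambda=0$. By partial summation $\sum_{k<n}g_kU_{n-k}\ge0$, so we only need $g_n>0$.

Subtract the first formula in \eqref{rec} at $n-1$ from the one at $n$, and use $P_n=xP_{n-1}$. This gives
$$
(n-1)U_n=x\sum_{k=1}^n(\sigma(k)-1)U_{n-k}\ge\sum_{k=1}^nkU_{n-k}-U_n .
$$
The numbers $u_k=U_{n-k}/U_n$ lie in $[0,1]$ and have sum $1/t$, so $n\ge\sum ku_k\ge1/(2t^2)$. As $\lambda t\le\frac23$, we obtain
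$$
g_n+c_n\ge\frac13+\frac{\frac43n-\frac32}{\sqrt{2n}} .
$$
The right side exceeds $c_5=\frac65$ for $n=5$. It exceeds $2$ for $n\ge6$, exceeds $3$ for $n\ge12$, and exceeds $1+\log n$ for $n\ge24$. Hence $g_n>0$.
\end{proof}

For part (3) we need a Hardy--Ramanujan formula that remains valid as $x\to0$. Put
$$
w=w_n=\sqrt{\zeta(2)nx},\qquad \rho=\frac wn=\frac{\zeta(2)x}w,\qquad
\Phi=w+\frac x2\log\frac\rho{2\pi}.
$$

\begin{lemma}\label{lem:asym}
Uniformly for $n\ge1$ and $0<x\le3$ we have
\begin{equation}\label{crude}
P_n\ll x\log(2n)\,e^{3w}.
\end{equation}
If $n\to\infty$ and $x\in(0,3]$ varies subject to $w\ge\frac18\log n$, then $\Phi=w+O(\log w)$ and
$$
P_n\sim\frac{\rho}{2\sqrt{\pi w}}\,e^{w+\Phi},\qquad E_n=\Phi+\frac{1+x}4+o(1).
$$
\end{lemma}

\begin{proof}
Let $q=e^{-\rho z}$ with $z=1+iy$ and $|y|\le\pi/\rho$. By Cauchy's formula,
$$
P_n-xc_n=\frac\rho{2\pi}\int e^{wz}(e^{xf}-1-xf)\,dy,\qquad
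xP_n'-xc_n=\frac\rho{2\pi}\int e^{wz}xf\,(e^{xf}-1)\,dy .
$$
Both integrands are at most $e^{w+|xf|}|xf|^2$ in modulus. From $f=\sum_d\frac1d\,\frac{q^d}{1-q^d}$ we get $|xf|\le w$. Parseval's identity and Minkowski's inequality give
$$
\frac\rho{2\pi}\int|xf|^2dy\le\frac{\zeta(3/2)^2x^2}{2\rho}\ll xw\ll\rho w^2 .
$$
This proves \eqref{crude}.

Now let $n\to\infty$ with $w\ge\frac18\log n$. Then $\rho\ll1/w$, and $\Phi=w+O(\log w)$ because $x\log x$ is bounded. For $|y|\ge1$ we have $|1-q|\ge(\sqrt2+o(1))\rho$. Treating the term $d=1$ separately, we find $|f|\le(\zeta(2)-\frac14)/\rho$, so $|xf|\le\frac67w$. This range therefore contributes $O(\rho w^2e^{13w/7})$. The same bound covers $xc_n$, and the terms without the factor $e^{xf}$ on $|y|\le1$. These errors are negligible even after multiplication by $\Phi$.

For $|y|\le1$, the transformation law of the Dedekind eta function gives
$$
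xf=\frac wz+\frac x2\log\frac{\rho z}{2\pi}+O(1/w).
$$
With $y=v/\sqrt w$ we obtain $e^{wz+xf}\ll e^{w+\Phi-v^2/2}$, so only $|v|\le w^{1/6}$ matters. There
\begin{align*}
e^{wz+xf}&=e^{w+\Phi-v^2}\left(1+\frac{i(v^3+xv/2)}{\sqrt w}+O\Bigl(\frac{1+v^6}w\Bigr)\right),\\
xf-\Phi&=-iv\sqrt w-v^2+O\Bigl(\frac{1+|v|^3}{\sqrt w}\Bigr).
\end{align*}
Integrating the first line gives the formula for $P_n$. Integrating the product of the two lines, in which the odd term of size $\sqrt w$ cancels, gives
$$
E_n-\Phi=\frac1{\sqrt\pi}\int_{\mathbb R}\Bigl(v^4+\frac x2v^2-v^2\Bigr)e^{-v^2}dv+o(1)
=\frac{1+x}4+o(1).
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BO}\,(3)]
Take any sequence of triples $(a,b,x)$ with $a\ge b$, $a\to\infty$, $x>0$ and $B_{a,b}(x)=0$. Then $x\le3$. We show that $x$ has the stated asymptotic behavior, and that
$$
xB_{a,b}'(x)=P_aP_b\,(E_a+E_b-E_{a+b})
$$
is eventually positive. Then for large $a$ the derivative is positive at every positive zero, so there is exactly one such zero. Passing to a subsequence, we may assume that $b$ is constant or tends to infinity.

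By \eqref{crude}, $x\le P_{a+b}=P_aP_b\ll x^2\log^2(2a)e^{6w_a}$. Since $x\ll w_a^2/a$, this forces $w_a\ge\frac17\log a$ eventually. So Lemma~\ref{lem:asym} applies to $a$ and to $a+b$, and it gives
\begin{equation}\label{ratio}
P_b=\frac{P_{a+b}}{P_a}\sim\Bigl(\frac a{a+b}\Bigr)^{\frac{x+3}4}e^{2(w_{a+b}-w_a)},\qquad
E_{a+b}-E_a\le w_{a+b}-w_a+o(1).
\end{equation}
If $b$ is constant, then $w_{a+b}-w_a\to0$. Hence $P_b(x)\to1$, and $E_{a+b}-E_a<1\le E_b$ eventually.

If $b\to\infty$, then $P_b\gg1$ by \eqref{ratio}, and \eqref{crude} forces $w_b\ge\frac18\log b$ eventually. Thus
$$
E_b\sim w_b,\qquad \log P_b=2w_b-\log b+O(\log w_b).
$$
As $w_{a+b}-w_a\le(\sqrt2-1)w_b$, we again have $E_{a+b}-E_a<E_b$ eventually. Taking logarithms in \eqref{ratio} gives $2(w_a+w_b-w_{a+b})\sim\log b$, which is the asserted formula.
\end{proof}

\section{The maximum property}

As in \cite{BO}, we restrict the shape of a maximizer by replacing some of its parts.

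\begin{proof}[Proof of Theorem~\ref{thm:max}]
The case $x=1$ is \cite[Theorem 1.1]{BO}. Let $x>1$, and let $\mu$ be a maximizer. For $k\ge7$, Theorems~\ref{thm:BO} and~\ref{thm:orig} give $B_{k-4,4}(x)>B_{k-4,4}(1)\ge0$. So all parts of $\mu$ are at most $6$. By \eqref{smallB}, a part $6,5,4,3,2$ can occur only if $x\le\beta,\gamma,\frac75,2,3$, respectively. Together with $B_{1,1}(3)=0$, this settles $x\ge3$.

By \eqref{smallB}, \eqref{diffs} and the inequality $s_2<s_4$, the following replacements strictly increase $P_\mu(x)$ in the indicated ranges:
\begin{gather*}
3,1\to2,2\quad\text{and}\quad4,1\to3,2\quad(x>0);\qquad 1,1\to2\quad(x<3);\\
2,1\to3\quad\text{and}\quad3,3\to4,2\quad(x<2);\qquad 2,2\to4\quad(x<7/5).
\end{gather*}

Suppose that $\frac75\le x<3$. If $x=\frac75$, we first split each $4$ into $2,2$, which preserves the value. Then all parts are at most $3$. We have $P_3^2<P_4P_2\le P_2^3$ if $x<2$, and $P_3^2\le P_2^2P_1^2<P_2^3$ if $x\ge2$. So $\mu$ has at most one odd part. For even $n$ this gives $(2^*)$. For odd $n$, the sign of $B_{2,1}$ decides between $(3,2^*)$ and $(2^*,1)$.

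Now let $1<x<\frac75$. Parts $5$ and $6$ occur only if $x\le\gamma<\frac54$. Evaluating the nondecreasing functions $E_k$ at $1$ and $\frac54$ gives the following bounds $E_k^-\le E_k\le E_k^+$ on $[1,\frac54]$.
$$
\begin{array}{c|cccccc}
k&1&2&3&4&5&6\\ \hline
p(k)&1&2&3&5&7&11\\
E_k^-&1&1.25&1.61&1.81&2.15&2.29\\
E_k^+&1&1.30&1.70&1.94&2.29&2.47
\end{array}
$$
Hence $p(k)x^{E_k^-}\le P_k\le p(k)x^{E_k^+}$ on that interval, and each replacement below multiplies $P_\mu(x)$ by at least the factor beside it.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll@{\qquad\qquad}ll}
5,1\to6 & \frac{11}7x^{-1} & 6,1\to4,3 & \frac{15}{11}x^{-0.05}\\
5,2\to4,3 & \frac{15}{14}x^{-0.17} & 6,2\to4,4 & \frac{25}{22}x^{-0.15}\\
5,3\to4,4 & \frac{25}{21}x^{-0.37} & 6,3\to5,4 & \frac{35}{33}x^{-0.21}\\
5,5\to6,4 & \frac{55}{49}x^{-0.48} & 6,6\to4,4,4 & \frac{125}{121}
\end{array}
$$
All these factors exceed $1$, since $x^\theta\le1+\theta/4$ for $0\le\theta\le1$.

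It follows that $\mu$ has no part $1$, at most one part from $\{3,5\}$, and at most one part from $\{2,6\}$. The combinations $5,2$ and $6,3$ are excluded. So the parts different from $4$ are
$$
\text{none};\qquad (5)\text{ or }(3,2);\qquad (6)\text{ or }(2);\qquad (6,5)\text{ or }(3),
$$
for $n\equiv0,1,2,3\pmod4$, respectively. The second and third cases are decided by the signs of $B_{3,2}$ and $B_{4,2}$, which change at $\gamma$ and $\beta$. The last case is decided by $Q=P_4^2P_3/(P_6P_5)$. We have $Q(1)=\frac{75}{77}$ and $xQ'/Q\ge0.47$ on $[1,\frac54]$. So $Q$ passes through $1$ exactly once on this interval, at a point $\alpha<1.1<\beta$. This gives the table and the stated ties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
For fixed $x$, Lemma~\ref{lem:asym} shows that $\frac1k\log P_k$ is eventually positive and tends to $0$. So it has a maximum $\kappa>0$, attained on a finite set $K(x)$. Moreover, there is an $\varepsilon>0$ such that $d_k:=k\kappa-\log P_k\ge\varepsilon k$ for all $k\notin K(x)$. A maximizer $\mu$ minimizes $\sum_jd_{\mu_j}$. This minimum is bounded in $n$, as we see by using parts equal to a fixed $k\in K(x)$ and at most one smaller part. Hence the parts outside $K(x)$ have bounded sum.

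Now let $x\to0$, put $L=\log(1/x)$, and take $k\in K(x)$. Since $P_k(x)>1$, we have $k\to\infty$, and \eqref{crude} gives $w_k\ge\frac18\log k$ eventually. By Lemma~\ref{lem:asym}, $\log P_k=2w_k-L+O(\log w_k)$. With $y=L/w_k$ this reads
$$
\frac L{\zeta(2)x}\cdot\frac{\log P_k}k=(2+o(1))y-y^2 .
$$
The lemma also applies to the integer nearest to $L^2/(\zeta(2)x)$, for which the right side tends to $1$. Maximality therefore forces $y\to1$, that is, $k\sim L^2/(\zeta(2)x)$.
\end{proof}

\section{Concluding remarks}

We have not shown that the finite exceptional set in Theorem~\ref{thm:BO}\,(3) is empty, although the data in \cite{HNT} suggest that it is. By parts (1) and (2), an exceptional pair has $b\ge2$, and every $B_{a,b}$ has at most one zero in $[1,\infty)$.

Heim and Neuhauser \cite{HN3} recently conjectured that $P_n(x)^{n+1}>P_{n+1}(x)^n$ for $n\ge6$ and $x\ge1$, and they proved this for integers $x$. Section~\ref{sec:HN} gives it for all real $x\ge2$, since $P_n=(s_1\cdots s_n)^{-1}>s_{n+1}^{-n}$.

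Nicolas \cite{N} and DeSalvo and Pak \cite{DP} proved that $p(n)$ is log-concave for $n\ge26$. It would be interesting to know whether the same holds for $P_n(x)$ throughout $1<x<2$. Our method would have to control $\delta_m$ for all odd $m\le25$, instead of only $m=1$ and $m=5$.

\end{document}
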